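\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\renewcommand\emptyset{\varnothing}
\newcommand\inner[1]{\langle #1 \rangle}
\newcommand\defeq{\coloneqq}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Convex polytopes with facets of equal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We ask whether every convex polytope is combinatorially equivalent to one
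    whose facets all have the same volume. The answer is negative in every
    dimension $d \ge 3$, even approximately: there are simplicial
    $d$-polytopes with $n$ facets such that every realization has two facets
    whose volumes differ by a factor of order at least $n^{1/d}$.

    In dimension three we obtain the superlinear bound $n^{\log_3 4}$, both for
    simplicial and for simple polytopes. We also show that, for any constant
    $C$, all but an exponentially small fraction of the simplicial or simple
    $3$-polytopes have no realization with facet areas within a factor $C$ of
    each other. The proofs combine random projections with an inequality for
    principal minors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $P \subset \R^d$ be a $d$-dimensional convex polytope. We call $P$
\Def{equiareal} if all its facets have the same $(d-1)$-dimensional volume.
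Such polytopes are abundant. By Minkowski's theorem~\cite[Sect.~8.2]{Schneider},
distinct unit vectors that span $\R^d$ and sum to zero are always the outer
facet normals of an equiareal polytope. The theorem, however, gives no control
over the combinatorial type of the result.

A \Def{realization} of $P$ is a convex polytope combinatorially equivalent to
$P$. For $d=3$ there is a long line of results on metric conditions that can be
imposed on a realization. One can prescribe the shape of a
facet~\cite{BarnetteGrunbaum} or make all edges tangent to a
sphere~\cite{Schramm}. In general, one cannot place all vertices on a
sphere~\cite{Steinitz} or make all facets of a simplicial polytope
isosceles~\cite{Eppstein}. This paper is about the corresponding question for
facet volumes, to which we know of no answer in the literature:

\begin{center}
    \it Does every polytope have an equiareal realization?
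\end{center}

To measure the failure, we define the \Def{facet ratio} of $P$ and its infimum
over a combinatorial type by
\[
    r(P) \ \defeq \ \frac{\max_F \vol F}{\min_F \vol F}
    \qquad \text{and} \qquad
    \rho(P) \ \defeq \ \inf \{ r(P') : P' \text{ a realization of } P \} \, ,
\]
where $F$ ranges over the facets. Polygons have $\rho = 1$, and so do stacked
polytopes (Example~\ref{ex:stacked}). Our first result answers the question in
all dimensions.

\begin{thm}\label{thm:general}
    For every $d \ge 3$ there are a constant $c_d > 0$ and simplicial
    $d$-polytopes $P$ with an arbitrarily large number $n$ of facets such that
    \[
        \rho(P) \ \ge \ c_d \, n^{1/d} \, .
    \]
\end{thm}

In dimension three the ratio can be forced to grow faster than the number of
facets. This happens even for simple polytopes, whose facets can be moved
independently of one another.

\begin{thm}\label{thm:dim3}
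    There are a constant $c > 0$, and both simplicial and simple $3$-polytopes
    $P$ with an arbitrarily large number $n$ of facets, such that
    \[
        \rho(P) \ \ge \ c \, n^{\log_3 4} \ \ge \ c \, n^{1.26} \, .
    \]
\end{thm}

We prove Theorem~\ref{thm:dim3} in Section~\ref{sec:dim3} and
Theorem~\ref{thm:general} in Section~\ref{sec:general}. The constructions are
explicit; Example~\ref{ex:explicit} is a $3$-polytope with $4362$ facets and
$\rho > 1.3$. The exponent $\log_3 4$ is exact for our simplicial examples
(Proposition~\ref{prop:sharp}). We do not determine the worst-case exponent
over all polytopes.

The next two subsections give a consequence for typical polytopes and relate
the proofs to earlier work.

\subsection{Polyhedra with prescribed areas}
Minkowski's theorem parametrizes the $3$-polytopes with given facet areas by
closed spatial polygons with given side lengths. The resulting
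spaces~\cite{KapovichMillson} are divided into regions according to
combinatorial type, and the simple types give the open regions; see Bianchi,
Don\`a, and Speziale~\cite{BDS}. It turns out that almost none of the simple
types occur when the areas are comparable.

\begin{cor}\label{cor:typical}
    For every $C \ge 1$ there is $q < 1$ such that, among the combinatorial
    types of simple $3$-polytopes with $n$ facets, the fraction with
    $\rho \le C$ is $O(q^n)$. The same holds for simplicial $3$-polytopes.
\end{cor}

\subsection{Plane graphs with prescribed areas}
The closest earlier work concerns straight-line drawings in the plane.
Ringel~\cite{Ringel} used the graph of the octahedron to find a plane graph that
cannot be drawn with all bounded faces of equal area. Kleist~\cite{Kleist}
extended the obstruction to prescribing areas from the octahedron to all
Eulerian triangulations. In the positive direction, arbitrary areas can be
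prescribed for stacked triangulations~\cite{BiedlRuiz} and, if non-convex faces
are allowed, for cubic graphs~\cite{Thomassen}. Note the contrast between the
last result and Corollary~\ref{cor:typical}.

Our local obstruction is Ringel's octahedron, quantified by a variant of
Debrunner's inequality for a triangle inscribed in a
triangle~\cite{Debrunner}. It does not apply to a polytope directly, because a
piece of the boundary can bend and gain area. The main point of this paper is
that many pieces cannot all escape in this way. We project along a random
direction and show that some piece is seen from one side only, or nearly so,
while its facets are not foreshortened too much. For $d = 3$ the first property
comes from the absence of long cycles, as in~\cite{Tutte,MoonMoser}. For
general $d$ it comes from a bound on the union of the small caps of a convex
body, in the spirit of B\'ar\'any and Larman~\cite{BaranyLarman}.

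\section{Shadows and principal minors}\label{sec:shadows}

We refer to~\cite{Ziegler} for background on polytopes. Probabilities refer to
the uniform distribution on the unit sphere $S^{d-1}$.

\subsection{Signed shadows}
Let $P \subset \R^d$ be a $d$-polytope and write $\nu_F$ for the outer unit
normal of a facet $F$. A direction $u \in S^{d-1}$ is \Def{generic} if it is
not parallel to any facet; almost every direction is generic. Let
$\pi : \R^d \to u^\perp$ be the orthogonal projection. The \Def{signed shadow}
of $F$ is
\[
    t_F \ \defeq \ \inner{\nu_F,u} \, \vol F \, ,
\]
so that $|t_F| = \vol \pi(F)$. We call $F$ \Def{upper} if $t_F > 0$ and
\Def{lower} if $t_F < 0$. The union of the upper facets is mapped
homeomorphically onto $\pi(P)$, and so is the union of the lower facets. These
two unions meet in the \Def{silhouette}. For $d=3$, the silhouette is a cycle
in the graph of $P$.

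\subsection{Octahedral subdivisions}
Consider a simplex with vertices $v_1,\dots,v_d$ and further points
$p_1,\dots,p_d$. For $S \subseteq [d] \defeq \{1,\dots,d\}$, let $F_S$ be the
ordered simplex obtained from $(v_1,\dots,v_d)$ by replacing $v_i$ with $p_i$
for all $i \in S$. Combinatorially, the $F_S$ are the facets of a
cross-polytope, and $\sum_S (-1)^{|S|} F_S$ is its fundamental cycle. The
\Def{octahedral subdivision} replaces $F_\emptyset$ by the $F_S$ with
$S \neq \emptyset$.

This operation can be performed on any facet of a simplicial polytope by gluing
on a sufficiently flat cross-polytope. For $d = 3$ it produces three \Def{side}
triangles ($|S|=1$), three \Def{corner} triangles ($|S|=2$), and a
\Def{central} triangle; see Figure~\ref{fig:oct}.

\begin{figure}[h]
    \centering
    \begin{tikzpicture}[scale=1.05]
        \coordinate (v1) at (90:2.4);
        \coordinate (v2) at (210:2.4);
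        \coordinate (v3) at (330:2.4);
        \coordinate (p1) at (270:0.75);
        \coordinate (p2) at (30:0.75);
        \coordinate (p3) at (150:0.75);
        \fill[black!20] (v1) -- (p2) -- (p3) -- cycle;
        \fill[black!20] (v2) -- (p1) -- (p3) -- cycle;
        \fill[black!20] (v3) -- (p1) -- (p2) -- cycle;
        \draw (v1) -- (v2) -- (v3) -- cycle;
        \draw (p1) -- (p2) -- (p3) -- cycle;
        \draw (v1) -- (p2) -- (v3) -- (p1) -- (v2) -- (p3) -- cycle;
        \node[above] at (v1) {$v_1$};
        \node[left] at (v2) {$v_2$};
        \node[right] at (v3) {$v_3$};
        \node at (270:0.98) {\scriptsize $p_1$};
        \node at (30:0.98) {\scriptsize $p_2$};
        \node at (150:0.98) {\scriptsize $p_3$};
    \end{tikzpicture}
    \caption{The octahedral subdivision of a triangle. The corner triangles
    are shaded.}
    \label{fig:oct}
\end{figure}

Suppose that all points lie in $\R^{d-1}$ and that the $v_i$ are affinely
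independent. Write $p_i = \sum_j x_{ij} v_j$ with $\sum_j x_{ij} = 1$. Then the
oriented volumes are given by principal minors:
\begin{equation}\label{eqn:minors}
    \vol^{\pm}(F_S) \ = \ \det (x_{ij})_{i,j \in S} \cdot
    \vol^{\pm}(F_\emptyset) \, .
\end{equation}
We only need the minors with $S \subseteq \{1,2,3\}$. For
$\{i,j,k\} = \{1,2,3\}$, set
\begin{equation}\label{eqn:notation}
    w_i \defeq x_{ii} \, , \qquad
    s_i \defeq x_{jk} x_{kj} \, , \qquad
    T_i \defeq s_i - w_j w_k \, , \qquad
    T_0 \defeq \det (x_{ab})_{a,b \le 3} \, .
\end{equation}

\begin{lem}\label{lem:minors}
    If $s_1,s_2,s_3 \ge 0$, then
    \[
        2 \sqrt{s_1s_2s_3} \ \le \
        | \, T_0 - w_1w_2w_3 + w_1s_1 + w_2s_2 + w_3s_3 \, | \, .
    \]
\end{lem}
\begin{proof}
    Let $y = x_{12}x_{23}x_{31}$ and $z = x_{13}x_{32}x_{21}$. Expanding the
    determinant shows that the right-hand side is $|y+z|$. The claim follows
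    from $yz = s_1s_2s_3$ and $(y+z)^2 \ge 4yz$.
\end{proof}

\begin{cor}\label{cor:planar}
    Let a triangle of area $1$ in the plane be tiled by the seven triangles of
    an octahedral subdivision. Let $T_1,T_2,T_3$ be the areas of the corner
    triangles and $W$ the total area of the other four. Then
    \begin{enumerate}
        \item[\rm (i)] $T_1T_2T_3 \le 4^{-3}$;
        \item[\rm (ii)] $\min(T_1,T_2,T_3) \le W$.
    \end{enumerate}
\end{cor}
\begin{proof}
    The points $p_i$ lie in the triangle, so $0 \le x_{ij} \le 1$. Adjacent
    tiles lie on opposite sides of their common edge. Hence
    by~\eqref{eqn:minors}, the side, corner, and central triangles have areas
    $w_i$, $T_i$, and $T_0$, in the notation of~\eqref{eqn:notation}. In
    particular, $0 \le T_i \le s_i \le 1$ for $i = 1,2,3$. Since
    $x_{ij} + x_{ik} \le 1$, we get
    \[
        T_1T_2T_3 \ \le \ s_1s_2s_3 \ = \
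        (x_{12}x_{13})(x_{21}x_{23})(x_{31}x_{32}) \ \le \ 4^{-3} \, .
    \]

    If $W \ge \frac14$, then (ii) follows from (i). Otherwise
    $T_1+T_2+T_3 > \frac34$ and we may assume $T_1 > \frac14$. The expression
    inside the absolute value in Lemma~\ref{lem:minors} is nonnegative, as it
    equals $y+z$, and it is at most $T_0 + w_1+w_2+w_3 = W$. Thus
    $\min(T_2,T_3) \le \sqrt{T_2T_3} \le 2\sqrt{T_1T_2T_3} \le W$.
\end{proof}

\section{Facet ratios in dimension $3$}\label{sec:dim3}

In this section $P$ is a $3$-polytope. We first give a criterion for $r(P)$ to
be large and then exhibit combinatorial types all of whose realizations
satisfy it.

\subsection{Gaskets}
A \Def{surface triangle} is a closed topological disk $D \subset \partial P$
bounded by three straight segments. It is \Def{flat} if it lies in a facet. The
segments need not be edges of $P$.

\begin{dfn}[Gasket]
    A \Def{gasket of depth $0$} is a surface triangle that contains a facet of
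    $P$. For $k \ge 1$, a \Def{gasket of depth $k$} is a surface triangle tiled
    by seven surface triangles in the pattern of Figure~\ref{fig:oct}, such that
    the side and central triangles are flat and the corner triangles are gaskets
    of depth $k-1$. The $3^k$ gaskets of depth $0$ at the end of this recursion
    are its \Def{leaves}.
\end{dfn}

\begin{thm}\label{thm:gasket}
    Suppose that $\partial P$ contains $N$ gaskets of depth $k \ge 1$ and that
    every cycle in the graph of $P$ misses the interior of at least one of them.
    Then
    \[
        r(P) \ \ge \ \frac{4^{k-2}}{3eN} \, .
    \]
\end{thm}
\begin{proof}
    Scale $P$ so that all facet areas lie in $[1,r]$ with $r = r(P)$. In every
    leaf $L$ choose a facet and let $\nu_L$ be its normal. For each of the $3N$
    corner triangles $E$ of the given gaskets, consider the geometric mean
    \[
        g_E(u) \ \defeq \ \Big( \prod_{L \text{ leaf of } E}
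        |\inner{\nu_L,u}| \Big)^{1/3^{k-1}} .
    \]

    Let $u$ be generic. The silhouette misses the interior of some gasket $D$.
    Then $D$ lies in the union of the upper facets or in the union of the lower
    facets, and so $\pi$ is injective on $D$. By the Jordan curve theorem, $\pi$
    maps each surface triangle in $D$ onto an ordinary triangle. Thus
    Corollary~\ref{cor:planar} applies at every stage of the recursion.

    A flat triangle has area at most $r$. By Corollary~\ref{cor:planar}(ii),
    some corner triangle $E$ of $D$ satisfies $\area \pi(E) \le 4r$. Applying
    Corollary~\ref{cor:planar}(i) repeatedly, the geometric mean of
    $\area \pi(L)$ over the leaves of $E$ is at most $4^{1-k} \area \pi(E)$.
    Since $\area \pi(L) \ge |\inner{\nu_L,u}|$, we conclude that
    \[
        g_E(u) \ \le \ \tau \ \defeq \ 4^{2-k} r \, .
    \]

    So the $3N$ sets $U_E \defeq \{ u : g_E(u) \le \tau \}$ cover almost all of
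    $S^2$, and one of them has probability $p \ge \frac{1}{3N}$. For every unit
    vector $\nu$, the random variable $|\inner{\nu,u}|$ is uniformly distributed
    on $[0,1]$. Hence the integral of $\log |\inner{\nu,u}|$ over a set of
    probability $p$ is at least $\int_0^p \log x \, dx$. Averaging over the
    leaves gives
    \[
        p \log \tau \ \ge \ \int_{U_E} \log g_E(u) \, du \ \ge \ p \log p - p \, .
    \]
    Therefore $\tau \ge p/e \ge \frac{1}{3eN}$, which is the claim.
\end{proof}

\subsection{Simplicial and simple polytopes}
We \Def{refine} a facet of a simplicial $3$-polytope $k$ times as follows.
Subdivide it octahedrally and, if $k > 1$, refine each of the three corner
triangles $k-1$ times. This replaces the facet by $3^{k+1}-2$ facets. In every
realization of the result, these facets form a gasket of depth $k$.

\begin{prop}\label{prop:simplicial}
    Let $B$ be a simplicial $3$-polytope with $m$ vertices and fix $N > m$ of
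    its facets. Let $P$ be a $3$-polytope whose boundary complex contains the
    union of these facets, each refined $k$ times. Then
    $\rho(P) \ge 4^{k-2}/(3eN)$.
\end{prop}
\begin{proof}
    The vertices of $B$ cut a cycle in the graph of $P$ into at most $m$ arcs.
    The boundary of each of the $N$ gaskets consists of edges of $B$. So a cycle
    can enter or leave the interior of a gasket only at a vertex of $B$, and each
    arc meets the interior of at most one gasket. As $N > m$,
    Theorem~\ref{thm:gasket} applies to every realization of $P$.
\end{proof}

\begin{example}\label{ex:explicit}
    The triangular bipyramid has five vertices and six facets. Let $P_k$ be
    obtained by refining each facet $k$ times. Then $P_k$ has $6(3^{k+1}-2)$
    facets and
    \[
        \rho(P_k) \ \ge \ \frac{4^{k-2}}{18e} \, .
    \]
    In particular, $P_5$ has $4362$ facets and $\rho(P_5) > 1.3$.
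\end{example}

For simple polytopes, the gaskets run across the facets. Let $x$ be a vertex of
a simple $3$-polytope. We \Def{truncate} $x$ \Def{to depth} $k$ by cutting it off
with a new triangular facet and, if $k \ge 1$, truncating each of the three new
vertices to depth $k-1$. Let $V_x$ be the set of the $3^{k+1}$ vertices that
replace $x$. Exactly three edges leave $V_x$.

\begin{lem}\label{lem:truncation}
    Suppose that $P$ is combinatorially obtained from a simple polytope by
    truncating a vertex $x$ to depth $k$. Then $\partial P$ contains a gasket
    $D_x$ of depth $k$ such that every edge meeting the interior of $D_x$ has an
    endpoint in $V_x$.
\end{lem}
\begin{proof}
    Let $f_1,f_2,f_3$ be the facets of $P$ that correspond to the facets at $x$.
    For $\{i,j,l\} = \{1,2,3\}$, let $v_i$ be the midpoint of the edge
    $f_j \cap f_l$; these are the three edges leaving $V_x$. The segments
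    $[v_j,v_l] \subset f_i$ form a closed curve that meets no other edges. Let
    $D_x$ be the disk that is bounded by this curve and contains $V_x$. It has
    the stated property regarding edges.

    Let $g$ be the facet created when $x$ is cut off, and let $x_1,x_2,x_3$ be
    the new vertices, with $x_i$ on $f_j \cap f_l$. If $k = 0$, then
    $g \subset D_x$ and we are done. Otherwise let $p_i$ be the midpoint of the
    edge $f_i \cap g$ of $P$. The four triangles
    \[
        \conv(p_i,v_j,v_l) \subset f_i \quad (i=1,2,3)
        \qquad \text{and} \qquad \conv(p_1,p_2,p_3) \subset g
    \]
    are flat, lie in $D_x$, and meet only in vertices. Their sides form an
    embedded graph of an octahedron. Its remaining three regions in $D_x$ have
    vertices $v_i,p_j,p_l$, and so they are the disks $D_{x_i}$. By induction,
    these are gaskets of depth $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim3}]
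    The simplicial case is Example~\ref{ex:explicit}. For the simple case, let
    $B$ be Tutte's simple $3$-polytope with $46$ vertices, whose graph has no
    Hamiltonian cycle~\cite{Tutte}. Let $P$ be any realization of the polytope
    obtained by truncating every vertex of $B$ to depth $k$. It has
    $\Theta(3^k)$ facets.

    Suppose that a cycle in the graph of $P$ meets the interiors of all $46$
    gaskets $D_x$. Then it meets every set $V_x$. As only three edges leave
    $V_x$, the cycle enters and leaves each $V_x$ exactly once. Contracting the
    sets $V_x$ gives a Hamiltonian cycle of $B$, a contradiction. Hence
    Theorem~\ref{thm:gasket} yields $r(P) \ge 4^{k-2}/(138e)$.
\end{proof}

\subsection{Typical polytopes}
The obstructions above can be confined to one side of a separating triangle.
This allows us to use the following result.

\begin{thm}[Richmond--Robinson--Wormald~\cite{RRW}]\label{thm:RRW}
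    Let $T$ be a $3$-connected plane triangulation. Among the rooted
    $3$-connected triangulations with $n$ faces, the fraction that contain no
    $3$-cycle enclosing a copy of $T$ is exponentially small in $n$.
\end{thm}

A combinatorial type of simplicial $3$-polytopes with $n$ facets has at most $6n$
rootings, so the same statement holds for combinatorial types.

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
    For simplicial polytopes, let $T$ be the octahedron with seven facets
    refined $k$ times and the eighth as the outer face. If $P$ contains a copy of
    $T$, then Proposition~\ref{prop:simplicial} with $m = 6$ and $N = 7$ gives
    $\rho(P) \ge 4^{k-2}/(21e)$. It remains to choose $k$ large and apply
    Theorem~\ref{thm:RRW}.

    For simple polytopes, let $B'$ be obtained by cutting off each vertex of
    Tutte's polytope once. It has $138$ vertices. As in the previous proof,
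    every cycle in the graph of $B'$ misses one of the $46$ new triangles and
    hence at least three vertices. Fix a vertex $y$ of $B'$ and truncate all
    other vertices to depth $k$. Let $T$ be the dual triangulation, with outer
    face dual to $y$.

    Suppose that the dual of a simple polytope $P$ contains a copy of $T$. By
    Lemma~\ref{lem:truncation}, every realization of $P$ contains a gasket $D_x$
    for each of the $137$ vertices $x \neq y$. Contracting each $V_x$, and all
    remaining vertices to $y$, turns the graph of $P$ into that of $B'$. A cycle
    meeting the interiors of all these gaskets would become a cycle of $B'$
    that misses at most the vertex $y$, which is impossible. Hence
    $\rho(P) \ge 4^{k-2}/(411e)$, and we conclude as before.
\end{proof}

\subsection{Upper bounds}
Subdividing a facet and lifting the new vertices very slightly changes areas
arbitrarily little. This gives a matching upper bound for
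Example~\ref{ex:explicit}.

\begin{prop}\label{prop:sharp}
    The polytopes $P_k$ satisfy $\rho(P_k) \le 12 \cdot 4^k$.
\end{prop}
\begin{proof}
    Start with a bipyramid whose facets have area $1$. In round $j = 1,\dots,k$
    put $\eps_j \defeq \frac12 4^{j-k}$. In each triangle to be subdivided, let
    $p_1,p_2,p_3$ be the midpoints of the sides, moved towards the centroid by
    the homothety with ratio $1-\eps_j$. Lift them outwards by a common small
    height. Together with the triangle they span an affine image of a
    triangular antiprism, so the new polytope has the required type.

    In the limit of small heights, the side, central, and corner triangles take
    up the fractions
    \[
        \frac{\eps_j}{3} \, , \qquad
        \frac{(1-\eps_j)^2}{4} \ge \frac{1}{16} \, , \qquad
        \frac{(1-\eps_j)(3+\eps_j)}{12} \ge \frac{1-\eps_j}{4}
    \]
    of the subdivided triangle. Since
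    $\prod_j (1-\eps_j) \ge 1 - \sum_j \eps_j \ge \frac13$, the corner triangles
    of round $j$ have area at least $\frac13 4^{-j}$. It follows that all
    limiting areas lie between $\frac{1}{12} 4^{-k}$ and $1$.
\end{proof}

\begin{rem}\label{rem:PakWilson}
    For simplicial $3$-polytopes, the growth of $\rho$ is at most polynomial.
    Pak and Wilson~\cite{PakWilson} realize every such polytope with $m$
    vertices as a convex lift of a plane drawing on the $4m^3 \times 8m^5$
    integer grid. Flattening the lift gives $\rho = O(m^8)$.
\end{rem}

\begin{quest}
    What is the infimum of the numbers $\alpha$ such that $\rho = O(n^\alpha)$
    for all simplicial $3$-polytopes with $n$ facets? Is $\rho$ polynomially
    bounded for all $3$-polytopes?
\end{quest}

\section{Facet ratios in general dimensions}\label{sec:general}

For $d > 3$ the silhouette is no longer a cycle, and we replace the
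combinatorial argument of Section~\ref{sec:dim3} by a metric one. Recall that
\Def{stacking} glues a flat simplex onto a facet. Stacking alone does not lead
to large ratios.

\begin{example}[Stacked polytopes]\label{ex:stacked}
    A stacked $d$-polytope $P$ with $n$ facets is a tree of $d$-simplices. Choose
    a simplex in this tree such that the numbers $n_0,\dots,n_d$ of facets of $P$
    on its $d+1$ branches are all at most $n/2$. By Minkowski's theorem, there are
    simplices with facet volumes arbitrarily close to $n_0,\dots,n_d$. Now place
    each further vertex slightly above the point whose barycentric coordinates
    are proportional to the numbers of facets on the new branches. This shows
    $\rho(P) = 1$.
\end{example}

\subsection{Caps and blocks}
Fix $d \ge 3$ and set $m \defeq d-1$. Let $B$ be a simplicial $d$-polytope with
$N$ facets, and let $k \ge 2^d$ with $k \equiv 1 \pmod m$. Subdivide every facet
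of $B$ octahedrally. In each subdivision, stack repeatedly on $F_{\{1,2\}}$,
$F_{\{1,3\}}$, and $F_{\{2,3\}}$ until each of them has been replaced by $k$
facets. We call these three sets of $k$ facets \Def{blocks}. The union of all
facets that replace one facet of $B$ is a \Def{cap}. The resulting simplicial
polytope has
\[
    n \ = \ N(3k + 2^d - 4)
\]
facets. For the rest of the section, $P$ is an arbitrary realization of it,
scaled so that all facet volumes lie in $[1,r]$ with $r = r(P)$. Every cap then
has volume at most $a \defeq 4kr$.

Let $u$ be generic. The signed shadow of a block is the sum of the signed
shadows of its facets. The next lemma takes the place of
Corollary~\ref{cor:planar}(ii).

\begin{lem}\label{lem:blocks}
    If the signed shadows of the three blocks of a cap have the same sign, then
    one of them has absolute value at most $2^{d+2} r$.
\end{lem}
\begin{proof}
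    For $\emptyset \neq S \subseteq [d]$, let $t_S$ be the signed shadow of the
    facet or block that corresponds to $F_S$, and let $t \defeq \sum_S t_S$. By
    Stokes' theorem, the signed shadow of a union of facets depends only on its
    oriented boundary. Hence, for a suitable orientation of $u^\perp$,
    \[
        t_S \ = \ (-1)^{|S|+1} \vol^\pm \pi(F_S)
        \qquad \text{and} \qquad
        t \ = \ \vol^\pm \pi(F_\emptyset) \, .
    \]
    Replacing $u$ by $-u$ if necessary, we may assume that the three blocks have
    positive signed shadows. Let $\ell$ be the smallest and $M$ the largest of
    them, and suppose that $\ell > 2^{d+2} r$. All other $t_S$ belong to single
    facets, so their absolute values sum to less than $\ell$. It follows that
    $M < t < 4M$.

    In particular $t \neq 0$, and we can use~\eqref{eqn:minors}
    and~\eqref{eqn:notation} for the projected points. We find that
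    $T_1,T_2,T_3$ are the signed shadows of the blocks divided by $t$. With
    $\lambda \defeq \ell/t$ and $\mu \defeq r/t < \lambda/32$, we have
    \[
        \lambda \le T_i \le 1 \, , \qquad \max(T_1,T_2,T_3) > \tfrac14 \, ,
        \qquad |w_i| \le \mu \, , \qquad |T_0| \le \mu
    \]
    for $i=1,2,3$. Thus $T_i/2 \le s_i \le 2$, and Lemma~\ref{lem:minors} gives
    \[
        \frac{\lambda}{\sqrt 8} \ \le \ 2\sqrt{s_1s_2s_3} \ \le \
        \mu + \mu^3 + 6\mu \ < \ \frac{\lambda}{4} \, ,
    \]
    a contradiction.
\end{proof}

\subsection{Most caps are almost one-sided}
For a cap $D$, let $D^+$ and $D^-$ be the unions of its upper and of its lower
facets. The \Def{overlap} of $D$ is
\[
    o(D) \ \defeq \ \min \big( \vol \pi(D^+), \, \vol \pi(D^-) \big) \, .
\]

\begin{lem}\label{lem:overlap}
    For every generic direction, $\sum_D o(D) \le 2m \, a \, N^{1-1/m}$.
\end{lem}
\begin{proof}
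    Let $D$ be a cap with boundary vertices $v_1,\dots,v_d$ and put
    $\sigma \defeq \conv(v_1,\dots,v_d)$. Any $d-1$ of these vertices span a face
    of $P$. So $\sigma$ is a $(d-1)$-simplex, and its affine hull $H$ is a
    hyperplane. The facets of $\sigma$ are faces of $P$ and hence facets of
    $P \cap H$, which forces $P \cap H = \sigma$. Since $\sigma$ is not a face of
    $P$, the hyperplane $H$ cuts $P$ into two polytopes $P_D$ and $P'_D$, where
    $\partial P_D = D \cup \sigma$.

    The facet $\sigma$ of $P_D$ cannot be both upper and lower. So one of the
    sets $\pi(D^+)$, $\pi(D^-)$ is all of $\pi(P_D)$. Therefore
    $\vol \pi(P_D) \le a$, and $o(D)$ is the volume of
    $O_D \defeq \pi(D^+) \cap \pi(D^-)$. The sets $O_D$ have disjoint interiors,
    because distinct upper facets have shadows with disjoint interiors.

    Let $K \defeq \pi(P)$ and $V \defeq \vol K \le Na$. For almost every
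    $x \in O_D$, both endpoints of the segment $P \cap \pi^{-1}(x)$ lie in
    $D \setminus H$. Then $x$ is not in the convex set $\pi(P'_D)$, and some
    closed halfspace $J \subset u^\perp$ contains $x$ and misses $\pi(P'_D)$.
    Thus $K \cap J \subseteq \pi(P_D)$ and
    \begin{equation}\label{eqn:smallcap}
        \vol (K \cap J) \ \le \ a \, .
    \end{equation}

    Translate so that the centroid of $K$ is the origin and set
    $\delta \defeq (ea/V)^{1/m}$. Assume first that $\delta < 1$. We claim that
    $x \notin (1-\delta)K$. Otherwise $x + \delta K$ is contained in $K$ and has
    centroid $x$. By Gr\"unbaum's inequality~\cite{Grunbaum}, a closed halfspace
    that contains the centroid of a convex body contains more than a fraction
    $1/e$ of its volume. Hence $\vol(K \cap J) > \delta^m V/e = a$, which
    contradicts~\eqref{eqn:smallcap}. We obtain
    \[
        \sum_D o(D) \ \le \ \big(1 - (1-\delta)^m\big) V \ \le \ m \delta V \, .
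    \]
    The bound $m\delta V$ holds trivially if $\delta \ge 1$. Finally,
    $m \delta V = m (ea)^{1/m} V^{1-1/m} \le 2m\,a\,N^{1-1/m}$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Choose $\gamma > 0$, depending only on $d$, such that
    $|\inner{\nu,u}| \le 2\gamma$ has probability at most $\frac{1}{24}$ for a
    fixed unit vector $\nu$. Call a block \emph{faint} if
    $\sum_F |t_F| \le \gamma k$, where the sum is over its $k$ facets. All facets
    have volume at least $1$, so at least half of the facets of a faint block
    satisfy $|\inner{\nu_F,u}| \le 2\gamma$. By Markov's inequality, a given
    block is faint with probability at most $\frac{1}{12}$. Hence there is a
    generic $u$ for which at most $N/4$ caps contain a faint block.

    For this $u$, Lemma~\ref{lem:overlap} shows that at least $N/2$ caps satisfy
    \[
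        o(D) \ \le \ 4m\,a\,N^{-1/m} \ = \ 16 m \, k r N^{-1/m} \, .
    \]
    Pick such a cap $D$ without a faint block. Replacing $u$ by $-u$ if
    necessary, $o(D)$ is the total shadow of the lower facets of $D$. Then each
    of its three blocks has signed shadow at least $\gamma k - 2\,o(D)$. By
    Lemma~\ref{lem:blocks},
    \[
        \gamma k - 32 m \, k r N^{-1/m} \ \le \ 2^{d+2} r \, ,
        \qquad \text{that is,} \qquad
        r \ \ge \ \frac{\gamma}{32 m N^{-1/m} + 2^{d+2}/k} \, .
    \]
    Now let $N$ be large and choose $k$ with $N^{1/m} \le k \le N^{1/m} + m$.
    Then $n$ is of order $N^{d/m}$, and every realization has $r$ of order at
    least $N^{1/m}$. This gives $\rho \ge c_d \, n^{1/d}$.
\end{proof}

The proof uses the cross-polytopes in an essential way, and we do not know an
analogue of Lemma~\ref{lem:truncation} in higher dimensions.

\begin{quest}
    Is $\rho$ unbounded on simple $d$-polytopes for every $d \ge 4$?
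\end{quest}

\end{document}
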